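\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\QREM}{Q^{\mathrm{REM}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the two-temperature overlap theorems\\
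for the 2D discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pain and Zindy found the limiting overlap of two points drawn from the Gibbs
measures of the planar discrete Gaussian free field at two temperatures. They
also showed that, at distinct temperatures below the critical one, its mean is
strictly smaller than in the random energy model. We give a short proof of both
results, starting from three theorems of Biskup and Louidor that the original
proof also uses. The convergence follows from the lemmas of Fatou and Scheff\'e,
with no truncation and no boundary estimate. For the comparison, we write the
mean overlap as the probability that one Poisson point wins two races, and
apply Jensen's inequality twice.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Chaos in temperature}

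A disordered system is called chaotic in temperature when the configurations it
favors at one temperature are unrelated to those it favors at another. The notion
goes back to Fisher and Huse \cite{FH} and Bray and Moore \cite{BM}. One tests it
by sampling a configuration at each temperature, in the same disorder, and asking
whether their overlap becomes deterministic. Kurkova \cite{Kur} showed that it
does not in the low-temperature phase of Derrida's random energy model (REM)
\cite{Der}. Exact formulas for that model were later given by Derrida and
Mottishaw \cite{DM}.

At a single temperature, the two-dimensional discrete Gaussian free field (DGFF)
has the same limiting overlap as the REM, see Arguin and Zindy \cite{AZ}.
Pain and Zindy \cite{PZ} proved that the DGFF is not chaotic either, but that two
temperatures are enough to tell it from the REM. The purpose of this note is to
give a simpler proof of their two theorems.

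\subsection{The free field and its extremal process}

Let $D\subset\C$ be admissible in the sense of \cite{BL}: it is bounded and open,
$D$ and $\partial D$ have finitely many connected components, and those of
$\partial D$ have positive diameter. (In \cite{PZ} the latter are also required to
be $\mathcal C^1$ paths, which we do not need.) Put
\[
D_N\coloneqq\{x\in\Z^2:\mathrm{dist}_\infty(x/N,D^c)>1/N\},
\]
and let $G_N$ be the Green function of the simple random walk killed on leaving
$D_N$. The DGFF $h=h^N$ is the centered Gaussian field with covariance $G_N$,
equal to $0$ off $D_N$. The \emph{overlap} and the \emph{Gibbs measure} are
\[
q_N(x,y)\coloneqq\frac{G_N(x,y)}{\sigma_N^2}\in[0,1],
\qquad
\cG_{\beta,N}\coloneqq\frac1{Z_{\beta,N}}\sum_{x\in D_N}\e^{\beta h_x}\delta_x,
\]
where $\sigma_N^2\coloneqq\max_xG_N(x,x)$ and
$Z_{\beta,N}\coloneqq\sum_{x\in D_N}\e^{\beta h_x}$. We use the constants
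\[
g\coloneqq\frac2\pi,\qquad \beta_c\coloneqq\frac2{\sqrt g},\qquad
m_N\coloneqq2\sqrt g\log N-\tfrac34\sqrt g\log\log N.
\]
Call $x\in D_N$ an \emph{$r$-local maximum} if $h_x\ge h_y$ whenever $|x-y|\le r$,
and set
\[
\eta_{N,r}\coloneqq\sum_{x\ r\text{-local maximum}}
\delta_{(x/N,\;h_x-m_N,\;(h_x-h_{x+z})_{z\in\Z^2})}.
\]
We view it as a Radon measure on $D\times\R\times[-\infty,\infty]^{\Z^2}$, with
the vague topology. Finally, let $\fa$ be the potential kernel of the walk, and
$S_\beta(\phi)\coloneqq\sum_{z\in\Z^2}\e^{-\beta\phi_z}$ for $\phi\in\R^{\Z^2}$.
Textbook facts aside, the following is all that we quote.

\begin{thmA}[Biskup and Louidor {\cite[Theorems 2.1, 2.6 and 2.3]{BL}}]
There are a random measure $Z^D$ on $D$, with $0<Z^D(D)<\infty$ a.s., and a
probability measure $\nu$ on $\{\phi\in[0,\infty)^{\Z^2}:\phi_0=0\}$ with the
following properties.
\begin{enumerate}[label=(\alph*)]
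\item If $r_N\to\infty$ and $r_N/N\to0$, then $\eta_{N,r_N}$ converges in law to a
process $\eta$ which, given $Z^D$, is Poisson with intensity
$Z^D(\mathrm dx)\otimes\e^{-\beta_ch}\diff h\otimes\nu(\mathrm d\phi)$.
\item Let $\beta>\beta_c$ and $s=\beta_c/\beta$. Then $\E_\nu[S_\beta^s]<\infty$ and
\[
\e^{-\beta m_N}Z_{\beta,N}\xrightarrow[N\to\infty]{\mathrm{law}}
\bigl(\beta^{-1}Z^D(D)\,\E_\nu[S_\beta^s]\bigr)^{1/s}\sum_i\theta_i,
\]
where $(\theta_i)$ is a Poisson process on $(0,\infty)$ with intensity
$t^{-1-s}\diff t$, independent of $Z^D$.
\item Let $\psi$ be the sum of $\beta_c\fa$ and a DGFF on $\Z^2\setminus\{0\}$.
The law $\nu_r$ of $\psi$ conditioned on $\{\psi_z\ge0\text{ for all }|z|\le r\}$
converges weakly to $\nu$ as $r\to\infty$.
\end{enumerate}
\end{thmA}

\subsection{The overlap at two temperatures}

Let $(\xi_k)_{k\ge1}$ be a Poisson process with intensity $\e^{-\beta_ch}\diff h$
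and, independently, let $(\phi^k)_{k\ge1}$ be i.i.d.\ with law $\nu$. For
$\beta,\beta'>\beta_c$, define
\begin{equation}\label{eq:Q}
Q(\beta,\beta')\coloneqq
\frac{\sum_kw_kw_k'}{\bigl(\sum_kw_k\bigr)\bigl(\sum_kw_k'\bigr)},
\qquad w_k\coloneqq\e^{\beta\xi_k}S_\beta(\phi^k),
\quad w_k'\coloneqq\e^{\beta'\xi_k}S_{\beta'}(\phi^k).
\end{equation}
Replacing $S_\beta$ and $S_{\beta'}$ by $1$ gives $\QREM(\beta,\beta')$, the
corresponding limit for the REM \cite{Kur}. Below, $(u,v)$ denotes a sample from
the product Gibbs measure.

\begin{thm}[Pain and Zindy \cite{PZ}]\label{thm:conv}
Fix $\beta,\beta'>0$ and $a\in(0,1)$, and put
$Q_N\coloneqq\cG_{\beta,N}\otimes\cG_{\beta',N}(q_N(u,v)\ge a)$. As $N\to\infty$,
\begin{enumerate}
\item $Q_N\to0$ in $L^1$ if $\min(\beta,\beta')\le\beta_c$;
\item $Q_N\to Q(\beta,\beta')$ in law if $\min(\beta,\beta')>\beta_c$.
\end{enumerate}
\end{thm}

\begin{thm}[Pain and Zindy \cite{PZ}]\label{thm:comp}
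If $\beta,\beta'>\beta_c$ are distinct, then
$\E[Q(\beta,\beta')]<\E[\QREM(\beta,\beta')]$.
\end{thm}

Bonnefont \cite{Bon} carried the method of \cite{PZ} over to branching Brownian
motion, and Bonnefont, Pain and Zindy \cite{BPZ} then measured the gap near
$\beta_c$ for that model. We know of no earlier proof along other lines, so we
compare with \cite{PZ} step by step.

For Theorem \ref{thm:conv}(i), the original proof uses the limiting free energy,
a bound on the Gibbs mass near $\partial D$ and a partition into boxes. We keep
its Gaussian integration by parts and its use of convexity. We need in addition
only the leading order of the maximum and the usual Cauchy--Schwarz inequality for
overlaps. The idea that a Gaussian field with a maximum as high as in the
independent case must have many nearly orthogonal peaks is due to Chatterjee
\cite{Cha}.

For Theorem \ref{thm:conv}(ii), the original proof reruns the truncation argument
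of \cite{BL} for several temperatures at once. It then converts distances into
overlaps, using the separation of high points and the boundary bound. We observe
that the one-temperature statement A(b), which \cite{PZ} also quotes, makes this
unnecessary. The clusters visible in $\eta$ already add up to a variable with the
limiting law of the partition function, so no mass is left anywhere else.

For Theorem \ref{thm:comp}, the original proof combines a change of measure of
Panchenko and Talagrand \cite{PT}, a rearrangement inequality for randomly
perturbed sequences, and the one-site conditional laws of $\nu$. We use instead
the classical sampling by exponential clocks, or Gumbel-max trick. It turns
$\E[Q]$ into an \emph{extremal concurrence probability} in the sense of Dombry,
Ribatet and Stoev \cite{DRS}. Their formula for it, reproved below in a few lines,
reduces the comparison to convexity. For strictness we combine A(c) with the
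Markov property, as \cite{PZ} does, but we only have to show that $S_\beta$ is
unbounded. A different reduction to a support property, also by comparing
$\ell^p$ norms, appears in \cite{Bon}.

\begin{rem}
We do not simplify the proof of Theorem A. Nor do we recover the auxiliary
inequality of \cite{PZ} for deterministic sequences, since our argument averages
over the Poisson process.
\end{rem}

\subsection{Organization of the paper}

Sections \ref{sec:conv} and \ref{sec:comp} prove Theorems \ref{thm:conv} and
\ref{thm:comp} respectively, and can be read in either order. The textbook facts
are recalled in Appendix \ref{app}.

\section{Convergence of the overlap}\label{sec:conv}

\subsection{Proof of Part (i) of Theorem \ref{thm:conv}}

We first treat equal temperatures. Write
$\bar q_N(\beta)\coloneqq\E\bigl[\cG_{\beta,N}^{\otimes2}[q_N]\bigr]\in[0,1]$.

\begin{prop}\label{prop:high}
If $0<\beta\le\beta_c$, then $\bar q_N(\beta)\to0$.
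\end{prop}

\begin{proof}
Let $M_N\coloneqq\max_{D_N}h$. Since $\eta\neq0$ a.s., A(a) gives
$\P(M_N\ge m_N-\sqrt{\log N})\to1$. The negative part of $M_N$ has mean at most
$\sigma_N$, and $\sigma_N^2=g\log N+O(1)$ by \eqref{eq:green}. Hence
$\beta_c\E[M_N]\ge(4-o(1))\log N$.

The function $F(b)\coloneqq\E[\log Z_{b,N}]$ is convex. For $b\ge0$, Gaussian
integration by parts gives
\[
F'(b)=b\sigma_N^2\Bigl(\E\bigl[\cG_{b,N}[q_N(u,u)]\bigr]-\bar q_N(b)\Bigr)
\le b\sigma_N^2\bigl(1-\bar q_N(b)\bigr).
\]
Put $\varepsilon\coloneqq\beta\bar q_N(\beta)\in[0,\beta]$. We have
$F'(b)\le\sigma_N^2b$ on $[0,\beta_c]$, and the better bound
$F'(b)\le F'(\beta)\le\sigma_N^2(\beta-\varepsilon)$ on
$[\beta-\varepsilon,\beta]$. Integrating over $[0,\beta_c]$,
\[
\beta_c\E[M_N]\le F(\beta_c)
\le\log\#D_N+\frac{\sigma_N^2}2(\beta_c^2-\varepsilon^2)
\le4\log N-\frac{\sigma_N^2\varepsilon^2}2+O(1).
\]
Thus $\sigma_N^2\varepsilon^2=o(\log N)$, that is, $\varepsilon\to0$.
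\end{proof}

\begin{proof}[Proof of Part (i)]
Say $\beta\le\beta_c$. The kernel $q_N$ is positive semidefinite with values in
$[0,1]$, so the inequalities of Markov and Cauchy--Schwarz give
\[
(aQ_N)^2\le\bigl(\cG_{\beta,N}\otimes\cG_{\beta',N}[q_N]\bigr)^2
\le\cG_{\beta,N}^{\otimes2}[q_N]\;\cG_{\beta',N}^{\otimes2}[q_N]
\le\cG_{\beta,N}^{\otimes2}[q_N].
\]
Take expectations and apply Proposition \ref{prop:high}.
\end{proof}

\subsection{Proof of Part (ii) of Theorem \ref{thm:conv}}

We apply A(a) with $r_N\coloneqq N/\log N$. This radius is so large that distinct
local maxima automatically have a small overlap. By Skorokhod's representation
theorem, we may assume that $\eta_{N,r_N}\to\eta$ a.s. The fields are put on the
same space by sampling each $h^N$ from its conditional law given $\eta_{N,r_N}$.

List the atoms of $\eta$ as $(\chi_k,\zeta_k,\phi^k)$ with
$\zeta_1>\zeta_2>\cdots$. In this subsection, $w_k$, $w_k'$ and $Q$ are given by
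\eqref{eq:Q} with $\zeta_k$ in place of $\xi_k$. This does not change the law of
$Q$, because $(\zeta_k,\phi^k)_k$ is distributed as
$(\xi_k+\beta_c^{-1}\log Z^D(D),\phi^k)_k$ and a common shift cancels in the
ratio. Set
\[
W_N\coloneqq\e^{-\beta m_N}Z_{\beta,N},\qquad W\coloneqq\sum_kw_k,
\]
and define $W_N'$ and $W'$ likewise with $\beta'$. Given $Z^D$, the $w_k$ form a
Poisson process with on average
$\beta_c^{-1}Z^D(D)\E_\nu[S_\beta^s]\,t^{-s}$ points above $t$, where
$s=\beta_c/\beta<1$. The same is true of the terms of the limiting sum in A(b).
Therefore
\begin{equation}\label{eq:law}
0<W<\infty\ \text{ a.s.}\qquad\text{and}\qquad W_N\to W\ \text{ in law},
\end{equation}
and similarly for $W'$. The proof needs only the following lower bounds.

\begin{lem}\label{lem:fatou}
Almost surely, $\liminf W_N\ge W$, $\liminf W_N'\ge W'$, and
\begin{equation}\label{eq:fatou}
\liminf W_NW_N'Q_N\ge WW'Q,\qquad \liminf W_NW_N'(1-Q_N)\ge WW'(1-Q).
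\end{equation}
\end{lem}

\begin{proof}
By vague convergence, each neighborhood of an atom of $\eta$ contains an atom of
$\eta_{N,r_N}$ for all large $N$. So for each $k$ there are $r_N$-local maxima
$x_{k,N}$ such that
\[
x_{k,N}/N\to\chi_k\in D,\qquad
h_{x_{k,N}+z}-m_N\to\zeta_k-\phi^k_z\quad\text{for all }z\in\Z^2.
\]
If $k\ne l$, then $x_{k,N}$ and $x_{l,N}$ eventually have different heights. Both
are $r_N$-local maxima, so $|x_{k,N}-x_{l,N}|>N/\log N$. Hence, for $(k,z)$ in any
fixed finite set, the sites $x_{k,N}+z$ are eventually distinct points of $D_N$.
Moreover \eqref{eq:green} gives
\[
q_N(x_{k,N}+z,\,x_{l,N}+z')\to\1_{\{k=l\}}\qquad\text{for all }k,l,z,z'.
\]
Now $W_N$ is the sum of $\e^{\beta(h_x-m_N)}$ over $x\in D_N$. Similarly,
$W_NW_N'Q_N$ and $W_NW_N'(1-Q_N)$ are the sums of
$\e^{\beta(h_x-m_N)}\e^{\beta'(h_y-m_N)}$ over the pairs with $q_N(x,y)\ge a$ and
$q_N(x,y)<a$ respectively. Keep only the sites above, let $N\to\infty$, and then
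enlarge the finite set. The lower bounds obtained for the three sums are
$\sum_kw_k$, $\sum_kw_kw_k'$ and $\sum_{k\ne l}w_kw_l'$, as claimed. The sum
$W_N'$ is treated like $W_N$.
\end{proof}

\begin{proof}[Proof of Part (ii)]
As in Scheff\'e's lemma, write
\[
\E\bigl|\e^{-W_N}-\e^{-W}\bigr|
=2\,\E\bigl[(\e^{-W_N}-\e^{-W})_+\bigr]
+\bigl(\E[\e^{-W}]-\E[\e^{-W_N}]\bigr).
\]
The first term tends to $0$ by Lemma \ref{lem:fatou} and bounded convergence, and
the second by \eqref{eq:law}. So $W_N\to W$ in probability, and likewise
$W_N'\to W'$. Every subsequence thus has a further subsequence along which
$W_NW_N'\to WW'\in(0,\infty)$ a.s. Along it, \eqref{eq:fatou} reads
$\liminf Q_N\ge Q$ and $\limsup Q_N\le Q$. Hence $Q_N\to Q$ in probability in our
coupling, and therefore in law.
\end{proof}

\section{Comparison with the REM}\label{sec:comp}

\subsection{Structure of the proof of Theorem \ref{thm:comp}}

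By symmetry, assume $\beta_c<\beta<\beta'$. Let $\phi$ have law $\nu$ and let
$E,E'$ be standard exponential variables, the three being independent. Put
\[
R\coloneqq\frac{S_\beta(\phi)^{\beta_c/\beta}}{\E_\nu[S_\beta^{\beta_c/\beta}]},
\qquad
R'\coloneqq\frac{S_{\beta'}(\phi)^{\beta_c/\beta'}}
{\E_\nu[S_{\beta'}^{\beta_c/\beta'}]},
\qquad U\coloneqq E^{-\beta_c/\beta},\qquad V\coloneqq(E')^{-\beta_c/\beta'}.
\]
Then $R$ and $R'$ have mean $1$, and $U$ and $V$ are integrable because
$\beta,\beta'>\beta_c$. We may thus define two positive functions on
$(0,\infty)^2$ by
\[
\frac1{H(x,y)}\coloneqq\E\Bigl[\max\Bigl(\frac{RU}x,\frac{R'V}y\Bigr)\Bigr],
\qquad
\frac1{H_0(x,y)}\coloneqq\E\Bigl[\max\Bigl(\frac Ux,\frac Vy\Bigr)\Bigr].
\]
The theorem rests on three lemmas, proved in the next subsections. Only the last
one depends on the specific form of $\nu$.

\begin{lem}\label{lem:race}
$\E[Q(\beta,\beta')]=\E[H(RU,R'V)]$ and $\E[\QREM(\beta,\beta')]=\E[H_0(U,V)]$.
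\end{lem}

\begin{lem}\label{lem:convex}
The function $H_0$ is concave. If $\P(R>R')>0$, then $H<H_0$ everywhere.
\end{lem}

\begin{lem}\label{lem:nontrivial}
$\P(R>R')>0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Using first $H<H_0$, and then Jensen's inequality given $(U,V)$,
\[
\E[Q(\beta,\beta')]=\E[H(RU,R'V)]<\E[H_0(RU,R'V)]\le\E[H_0(U,V)]
=\E[\QREM(\beta,\beta')].\qedhere
\]
\end{proof}

\subsection{Two races}

\begin{proof}[Proof of Lemma \ref{lem:race}]
Attach to each $k$ an independent copy $(E_k,E_k')$ of $(E,E')$. Given the weights
in \eqref{eq:Q}, the index $k$ is the unique minimizer of $l\mapsto E_l/w_l$ with
probability
\[
\int_0^\infty\e^{-t}\prod_{l\ne k}\e^{-tw_l/w_k}\diff t=\frac{w_k}{\sum_lw_l}.
\]
The same holds independently for $E_l'/w_l'$. So $\E[Q(\beta,\beta')]$ is the
probability that one index wins both races.

The points $t_k\coloneqq\beta_c^{-1}\e^{-\beta_c\xi_k}$ form a unit-rate Poisson
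process on $(0,\infty)$. Let $(A_k,B_k)$ be the copy of $(RU,R'V)$ built from
$(\phi^k,E_k,E_k')$; these are i.i.d.\ marks. Up to constant factors,
$(E_k/w_k)^{\beta_c/\beta}$ equals $t_k/A_k$ and $(E_k'/w_k')^{\beta_c/\beta'}$
equals $t_k/B_k$. Hence a marked point $(t,x,y)$ wins both races if and only if no
other point satisfies
\[
t_l\le t\max(A_l/x,\,B_l/y).
\]
The intensity measure gives this region mass $t/H(x,y)$. By Mecke's formula,
\[
\E[Q(\beta,\beta')]=\E\Bigl[\int_0^\infty\e^{-t/H(RU,R'V)}\diff t\Bigr]
=\E[H(RU,R'V)].
\]
This last computation is that of \cite[Theorem 2]{DRS}. For the REM, repeat the
argument with $R=R'=1$.
\end{proof}

\subsection{Convexity}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
The function $1/H_0$ is an average of maxima of convex functions, so the set
$K\coloneqq\{H_0\ge1\}$ is convex. Also, $H_0$ is homogeneous of degree one. For
$p,p'\in(0,\infty)^2$, the points $p/H_0(p)$ and $p'/H_0(p')$ thus lie in $K$, and
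so does their convex combination $(p+p')/(H_0(p)+H_0(p'))$. This says that
$H_0(p+p')\ge H_0(p)+H_0(p')$, and concavity follows by homogeneity.

Next, fix $x,y>0$. We have
\[
\max\Bigl(\frac{RU}x,\frac{R'V}y\Bigr)\ge
\frac{RU}x\1_{\{U/x\ge V/y\}}+\frac{R'V}y\1_{\{U/x<V/y\}}.
\]
The left side has mean $1/H(x,y)$. The right side has mean $1/H_0(x,y)$, since $R$
and $R'$ have mean $1$ and are independent of $(U,V)$. The inequality is strict on
the event $\{1<xV/(yU)<R/R'\}$. If $\P(R>R')>0$, this event has positive
probability, because $V/U$ is independent of $(R,R')$ and has a positive density
on $(0,\infty)$.
\end{proof}

\subsection{Clusters can be large}

\begin{proof}[Proof of Lemma \ref{lem:nontrivial}]
Since $\phi\ge0$, we have $S_{\beta'}\le S_\beta$, and so
$R/R'\ge c\,S_\beta^{\beta_c/\beta-\beta_c/\beta'}$ for a constant $c>0$. The
exponent is positive, so it suffices to show that $S_\beta$ is unbounded under
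$\nu$. Let $\Lambda\subset\Z^2\setminus\{0\}$ be any finite set. On the closed set
\[
C\coloneqq\{\phi:0\le\phi_z\le1\text{ for all }z\in\Lambda\}
\]
we have $S_\beta\ge\e^{-\beta}\#\Lambda$. It is therefore enough to prove
$\nu(C)>0$.

Take $\psi$ as in A(c). By the Markov property, given its values off $\Lambda$,
the vector $(\psi_z)_{z\in\Lambda}$ is Gaussian. Its covariance is fixed and
nondegenerate, and its mean is an affine function of the values at the neighbors
of $\Lambda$. Hence $\P(\psi\in C\mid\psi|_{\Lambda^c})=f(\psi)$ for a continuous
function $f\colon\R^{\Z^2}\to(0,1]$. If $\Lambda$ is contained in
$\Lambda_r\coloneqq\{z\in\Z^2:|z|\le r\}$, then
\[
\P(\psi\in C,\ \psi\ge0\text{ on }\Lambda_r)
=\E\bigl[f(\psi)\1_{\{\psi\ge0\text{ on }\Lambda_r\setminus\Lambda\}}\bigr]
\ge\E\bigl[f(\psi)\1_{\{\psi\ge0\text{ on }\Lambda_r\}}\bigr].
\]
In other words, $\nu_r(C)\ge\int f\diff\nu_r$. By A(c) and the portmanteau
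theorem,
\[
\nu(C)\ge\limsup_{r\to\infty}\nu_r(C)\ge\int f\diff\nu>0.\qedhere
\]
\end{proof}

\appendix
\section{Some standard facts}\label{app}

\emph{Gaussian integration by parts} \cite[Appendix A]{Tal}. If $f$ is smooth and
bounded with bounded gradient, then
$\E[h_xf(h)]=\sum_yG_N(x,y)\E[\partial_yf(h)]$. In Proposition \ref{prop:high} it
is applied to $f=\cG_{b,N}(x)$, for which
$\partial_yf=b\,\cG_{b,N}(x)(\1_{\{x=y\}}-\cG_{b,N}(y))$.

\medskip\noindent
\emph{Mecke's formula} \cite[Theorem 4.1]{LP}. If $\Pi$ is a Poisson process with
$\sigma$-finite intensity $\mu$ and $f\ge0$ is measurable, then
$\E[\sum_{p\in\Pi}f(p,\Pi-\delta_p)]=\int\E[f(p,\Pi)]\,\mu(\mathrm dp)$.

\medskip\noindent
\emph{The Green function.} Let $X$ be the point at which the walk exits $D_N$. By
\cite[Proposition 4.6.2 and Theorem 4.4.4]{LL},
\[
G_N(x,y)=\E_x[\fa(X-y)]-\fa(x-y),\qquad \fa(z)=g\log(1+|z|)+O(1).
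\]
For $x,y\in D_N$ we always have $|X-y|=O(N)$. If $y/N$ stays in a compact subset of
$D$, then $|X-y|$ is also at least a constant times $N$ for large $N$. Therefore
\begin{equation}\label{eq:green}
\begin{gathered}
0\le G_N(x,y)\le g\log\frac N{1+|x-y|}+O(1)\quad\text{uniformly on }D_N^2,\\
\text{with equality on the right when $y/N$ stays in a compact subset of $D$.}
\end{gathered}
\end{equation}

\end{document}
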